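\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\field}{\mathsf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Output-sensitive Complexity of Generalized Persistence Diagrams for 2-filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a 2-filtration with $m$ simplices and $n$ minimal grades, whose
generalized persistence diagram has $C$ non-zero values. Morozov and Patel
compute the diagram in $O(n^2m+Cm)$ time. We give a deterministic algorithm that
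takes $O((n+C)\kappa^{\omega-1}\log n)$ time, and never more than $O(n^2m)$,
where $\kappa=\min\{m,\sqrt{n^2m/(n+C)}\}$ and $\omega$ is the exponent of matrix
multiplication. We also show that $(C\kappa)^{1-o(1)}$ time is necessary
throughout the range $m\le n\le C\le n^2m$, unless satisfiability of branching
programs can be decided exponentially faster than by exhaustive search. The
two bounds match if $\omega=2$. Whatever the value of $\omega$, the second
excludes a running time of $O(n^{3-\varepsilon}+C)$, even for 1-critical input.
\end{abstract}

\section{Introduction}

M\"obius inversion turns a function that records the homology of a filtration
into a persistence diagram~\cite{Patel}. With several parameters, the outcome
depends on which function is inverted. The generalized rank invariant gives the
diagram of Kim and M\'emoli~\cite{KM}, the ordinary rank invariant gives the
signed barcode of Botnan, Oppermann, and Oudot~\cite{BOO}, and the birth--death
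function gives the diagram of McCleary and Patel~\cite{McP}. This paper is about
the cost of computing the last of these for a 2-filtration.

Three numbers describe an instance: the number $m$ of simplices, the total number
$n\ge m$ of minimal grades at which they appear, and the number $C$ of non-zero
values in the diagram. The input is 1-critical if $n=m$. Evaluating the
definition takes $O(n^4)$ time~\cite{BLO}. Morozov and Patel~\cite{MP} gave an
output-sensitive algorithm that runs in $O(n^2m+Cm)$ time. Clause, Dey,
M\'emoli, and Wang~\cite{CDMW} then computed the closely related signed barcode
of a 1-critical filtration in $O(n^3)$ time. Both algorithms rely on vineyard
updates~\cite{vineyards}, and both bounds are at least cubic in the 1-critical case,
however small the output. Multi-critical input can be converted to a 1-critical
chain complex~\cite{BDKRS}, but that gives up the advantage of $m\ll n$.

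On the other hand, ordinary persistence~\cite{MMS} and minimal presentations of
2-parameter homology~\cite{DLM} can be computed in matrix multiplication time.
It is natural to hope for $O(n^\omega+C)$ for the diagram of a 1-critical
filtration.

We give a faster algorithm, and we give evidence that this hope is false.
After the background in Sections~\ref{sec:background} and~\ref{sec:prelim}, we
show in Section~\ref{sec:curves} that the part of the diagram whose deaths lie in
a given square is determined by a list of vectors not much longer than that
part itself, and that such a list can be found without computing the part.
In Section~\ref{sec:algorithm}, we apply this along a quadtree and obtain the
running time
\[
   O\big((n+C)\,\kappa^{\omega-1}\log n\big),
   \qquad \kappa=\min\Big\{m,\ \sqrt{n^2m/(n+C)}\Big\},
\]
together with $O(n^2m)$ in the worst case (Theorem~\ref{thm:upper}). In
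Section~\ref{sec:lower}, we prove a conditional lower bound of
$(C\kappa)^{1-o(1)}$ for every polynomial relation between $m$, $n$, and $C$
(Theorem~\ref{thm:lower}). The table compares the bounds for $C\ge n$, omitting
factors $n^{o(1)}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
 & Morozov--Patel & Theorem~\ref{thm:upper} & Theorem~\ref{thm:lower}\\ \hline
$C\le n^2/m$ & $n^2m$ & $Cm^{\omega-1}$ & $Cm$\\
$C\ge n^2/m$ & $n^2m+Cm$ & $C^{(3-\omega)/2}(n^2m)^{(\omega-1)/2}$ & $(Cn^2m)^{1/2}$\\
$C=n^2m$ & $n^2m^2$ & $n^2m$ & $n^2m$\\
$n=m$, $C=n$ & $n^3$ & $n^\omega$ & $n^2$\\
$n=m$, $C=n^2$ & $n^3$ & $n^{(3+\omega)/2}$ & $n^{5/2}$
\end{tabular}
\end{center}

The lower bound is a reduction from satisfiability of branching programs, a
source of hardness introduced by Abboud, Hansen, Vassilevska Williams, and
Williams~\cite{AHVW}. We do not assume the Strong Exponential Time Hypothesis,
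since recent preprints claim subexponential algorithms for formulas of bounded
clause width; see~\cite{ETH}. We know of no comparable algorithm for branching
programs.

\section{Background}\label{sec:background}

\subsection{Filtrations}
Let $L_n=\{0,\dots,n\}^2$, with the product order, $\bot=(0,0)$, and
$\top=(n,n)$. We write $a\ll b$ if $a_1<b_1$ and $a_2<b_2$. A
\emph{2-filtration} is a monotone map $F$ from $L_n$ to the subcomplexes of a
simplicial complex $K$, with $F(\bot)=\emptyset$ and $F(\top)=K$. We extend it
to $\N^2$ by $F(a)=F(a\wedge\top)$. The minimal grades at which a simplex is
present are its \emph{lower corners}. There are $m$ simplices and $n$ lower
corners in all, and $n$ is the \emph{complexity} of $F$.

We assume that $F$ is \emph{non-degenerate}: each of $1,\dots,n$ is the first
coordinate of exactly one lower corner, and likewise for the second coordinate.
This is the setting of~\cite{MP}. As explained there, ties are removed by a
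refinement, from whose diagram the original one is obtained by summation. In that
case $C$ refers to the refinement.

Fix a field $\field$. Let $C_d(a)$, $Z_d(a)$, and $B_d(a)$ be the $d$-chains,
$d$-cycles, and $d$-boundaries of $F(a)$. For $a\le b$, the birth--death
function $ZB_d[a,b]$ is $\dim(Z_d(a)\cap B_d(b))$ if $b\ne\top$, and
$\dim Z_d(a)$ if $b=\top$. The \emph{diagram} $\Dgm_d$ is the unique function on
pairs $a\le b$ such that
\[
   ZB_d[c,c']=\sum_{a\le b,\ a\le c,\ b\le c'}\Dgm_d[a,b]
   \qquad\text{for all } c\le c'.
\]
For a function $\phi$ on $\N^2$, extended by zero to $\Z^2$, put
\[
  \Delta\phi(a)=\phi(a)-\phi(a-(1,0))-\phi(a-(0,1))+\phi(a-(1,1)),
\]
so that $\phi(c)=\sum_{a\le c}\Delta\phi(a)$. A subscript on $\Delta$ names the
variable.

\subsection{Families}
A \emph{family} in a finite-dimensional space $Q$ is a monotone map $X$ from
$\N^2$ to the subspaces of $Q$. Equivalently, it is a bigraded submodule of the
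constant $\field[t_1,t_2]$-module $Q$. A list of vectors with grades
\emph{generates} $X$ if the vectors of grade at most $a$ span $X(a)$, for every
$a$. Sums and intersections of families are taken grade by grade.

\begin{lemma}\label{lem:syz}
Let $X$ be generated by $N$ vectors. For every subspace $S$, the family $X\cap S$
is generated by at most $N$ vectors. Moreover, $\Delta\dim X$ has at most $2N$
non-zero values.
\end{lemma}
\begin{proof}
Let $P\to X$ be a surjection from a free module of rank $N$. By Hilbert's syzygy
theorem, the kernel of $P\to Q/S$ is free. It has rank at most $N$ and maps onto
$X\cap S$. Taking $S=0$ writes $\dim X$ as the difference of the dimensions of two
free modules of rank at most $N$. For a free module, $\Delta\dim$ counts the basis
elements in each grade.
\end{proof}

\subsection{Matrix computations}
Field operations have unit cost. We fix $2<\omega<3$ such that $k\times k$
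matrices over $\field$ can be multiplied in $O(k^\omega)$ operations. The phrase
``if $\omega=2$'' means that $\omega$ can be taken arbitrarily close to $2$. Given $N$
vectors in $\field^k$, one can compute a reduced echelon basis of their span in
$O((N+k)k^{\omega-1})$ time~\cite{JPS}. The same bound holds for their
\emph{greedy basis}, which consists of the vectors not in the span of their
predecessors.

\section{Preliminaries}\label{sec:prelim}

The \emph{lower corners} of an upset $U\subseteq\N^2$ are its minimal grades, and
its \emph{upper corners} are the joins of consecutive lower corners. The function
$\Delta 1_U$ is $+1$ at the former, $-1$ at the latter, and $0$ elsewhere.

A \emph{step} is an inclusion of subspaces $S\subseteq S'$ with
$\dim S'/S\le1$. Its \emph{birth upset} with respect to a family $X$ is
$U=\{a: X(a)\cap S'\not\subseteq S\}$, so that
\begin{equation}\label{eq:birth}
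   \dim(X(a)\cap S')-\dim(X(a)\cap S)=1_U(a).
\end{equation}
The boundary of $U$ plays the role of the \emph{birth curve} of~\cite{MP}. A
\emph{witness} at $a\in U$ is a vector in $X(a)\cap S'$ but not in $S$; we give it
the grade $a$.

All our linear algebra goes through the next lemma. It is a divide-and-conquer
computation with subquotients, in the spirit of~\cite{MMS}, and is proved in
Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:flag}
Let $X$ be a family in a $k$-dimensional space, given by $N$ generators, and let
$S_0\subset\dots\subset S_k$ be a complete flag, given by an ordered basis. In
$O((N+k)k^{\omega-1})$ time, plus a constant number of integer sorts, one can
compute
\begin{itemize}
\item[(a)] the lower corners of the birth upsets of all $k$ steps, of which there
are $O((N+k)k)$;
\item[(b)] a minimal generating list of $X\cap S_t$, for any one $t$.
\end{itemize}
Witnesses at any $N'$ of the corners in (a) take $O(N'k^{\omega-1})$ additional
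time.
\end{lemma}

\section{M\"obius Inversion from Birth Curves}\label{sec:curves}

Fix $d$, and let $C$ be the number of non-zero values of $\Dgm_d$. In
$C_{d+1}(K)$, define
\[
  X(a)=\partial^{-1}C_d(a),\qquad Y(b)=C_{d+1}(b),\qquad
  D(a,b)=\Delta_a\Delta_b\dim(X(a)\cap Y(b)).
\]

\subsection{Interior Values}
It is enough to compute $D(a,b)$ for $a\ll b$. Let $C'$ be the number of such pairs
with $D(a,b)\neq 0$.

\begin{lemma}\label{lem:interior}
A list of at most $2n$ generators of $X$ can be found in $O(nm^{\omega-1})$ time.
We have $C'\le C+6n$ and $C=O(C'+nm)$. Given the $C'$ non-zero values, $\Dgm_d$
can be computed in $O(C'+nm^{\omega-1})$ time.
\end{lemma}
\begin{proof}
The family $C_d(\cdot)$ has one generator for each lower corner of a $d$-simplex.
Compute at most $n$ generators of $C_d(\cdot)\cap\operatorname{im}\partial$ by
Lemmas~\ref{lem:syz} and~\ref{lem:flag}, take preimages, and add a basis of
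$\ker\partial$ in grade $\bot$.

The map $\partial$ sends $X(a)\cap Y(b)$ onto $Z_d(a)\cap B_d(b)$, with kernel
$Z_{d+1}(b)$. Hence $D(\bot,\cdot)=\Delta\dim Z_{d+1}$, while
$D=\Delta_a\Delta_b\dim(Z_d(a)\cap B_d(b))$ for $a\ne\bot$. Put
$e(a)=\dim Z_d(a)-\dim(Z_d(a)\cap B_d(\top))$. Then $\Dgm_d[\bot,\cdot]=0$, and for
$a\ne\bot$,
\begin{equation}\label{eq:push}
   \Dgm_d[a,b]=\sum_{b':\ a\vee b'=b}D(a,b')\ +\
   \begin{cases}\Delta e(a)&\text{if } b=\top,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, for $a\le c\le c'$, we have $a\vee b'\le c'$ iff $b'\le c'$, so the
right-hand side satisfies the defining identity of the diagram. For $a\ll b$, the
sum has the single term $D(a,b)$. By Lemma~\ref{lem:syz}, $D(\bot,\cdot)$ and
$\Delta e$ have at most $2n$ and $4n$ non-zero values. Thus $C'\le C+6n$.

If $a_1=b_1$ and $a_2<b_2$, the sum in~\eqref{eq:push} equals
\[
   \sum_{i}D(a,(i,b_2))-\sum_{i>a_1}D(a,(i,b_2)).
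\]
The second sum involves only given values. By~\eqref{eq:birth}, the first is
$\Delta1_U(a)$, where $U$ is the birth upset of $Y(n,b_2-1)\subseteq Y(n,b_2)$.
One use of Lemma~\ref{lem:flag} yields these upsets for all $b_2$, with $O(nm)$
corners in total. The case $a_1<b_1$, $a_2=b_2$ is symmetric. The case $a=b$ follows
by subtracting all other cases from $\sum_{b'}D(a,b')$, which the same upsets
provide. Finally, $\Delta e$ is read from the birth upsets of $C_d(\cdot)$ for a
flag through $B_d(\top)\subseteq Z_d(\top)$.
\end{proof}

\subsection{Cells}
A \emph{cell} is a square $R=(u,u']\times(v,v']$ of grades, with side $\ell$. Put
$Q_R=Y(u',v')/Y(u,v)$ and $k_R=\dim Q_R$. For $(u,v)\le b\le(u',v')$, let
$Y_R(b)$ be the image of $Y(b)$ in $Q_R$. A basis of $Q_R$ consists of the
$(d+1)$-simplices in $F(u',v')$ but not in $F(u,v)$. Each has a lower corner in one
of the $\ell$ rows or $\ell$ columns of the grid that meet $R$. Hence
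$k_R\le\min\{m,2\ell\}$, and the subspaces $Y_R(b)$ along any side of $R$ can be
listed in $O(\ell)$ time.

Non-degeneracy has one more consequence:
\begin{itemize}
\item[($*$)] The inclusion $Y(i,j-1)\subseteq Y(i,j)$ is a step. If it is proper, it
adds the simplex with a lower corner in row $j$, whatever the value of $i$. The same
holds with the axes exchanged.
\end{itemize}

For a family $X_0$ in $Q_R$, let $c(X_0)$ be the number of pairs $(a,b)$ with
$b\in R$ and $\Delta_a\Delta_b\dim(X_0(a)\cap Y_R(b))\ne0$. Two families in $Q_R$
are \emph{equivalent} if they give the same value of
$\Delta_b\dim(X_0(a)\cap Y_R(b))$ for all $a$ and all $b\in R$.

\subsection{Sparsification}
The next result is the core of the algorithm. It replaces a family by an equivalent
one of size proportional to its contribution to the output, and it inspects only
the four sides of the cell.

\begin{thm}\label{thm:sparse}
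Let $X_0$ be a family in $Q_R$, given by $N$ generators, and let $c=c(X_0)$. With
a constant number of uses of Lemma~\ref{lem:flag}, in
$O((N+\ell)k_R^{\omega-1})$ time, one can either detect that $c>N$, or find a list
of at most $4c$ vectors that generates an equivalent family $X_2\subseteq X_0$.
\end{thm}
\begin{proof}
We write $Y$ for $Y_R$, so $Y(u,v)=0$.

\emph{First pass.} For $v<j\le v'$, let $U_j^-$ and $U_j^+$ be the birth upsets,
with respect to $X_0$, of the steps $Y(u,j-1)\subseteq Y(u,j)$ and
$Y(u',j-1)\subseteq Y(u',j)$. By~\eqref{eq:birth} and telescoping,
\begin{equation}\label{eq:row}
   \Delta1_{U_j^+}(a)-\Delta1_{U_j^-}(a)
   =\sum_{u<i\le u'}\big(\Delta_a\Delta_b\dim(X_0\cap Y)\big)(a,(i,j)).
\end{equation}
So the left-hand side is non-zero for at most $c$ pairs $(a,j)$. Let $\Gamma$
contain one witness for each lower corner of each $U_j^+$ that does not lie in
$U_j^-$. At such a corner the left-hand side is $1$, so $|\Gamma|\le c$. Define
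\[
    X_1=(X_0\cap Y(u',v))+\langle\Gamma\rangle\ \subseteq\ X_0 .
\]

We claim that, for $v\le j\le v'$,
\begin{equation}\label{eq:span}
   X_0\cap Y(u',j)=(X_1\cap Y(u',j))+(X_0\cap Y(u,j)).
\end{equation}
This is clear for $j=v$. Let $j>v$, and let $x\in X_0(a)\cap Y(u',j)$ lie outside
$Y(u',j-1)$. Choose a lower corner $a'\le a$ of $U_j^+$. If $a'\notin U_j^-$, let
$x'$ be its witness in $\Gamma$. Otherwise, let $x'$ be a witness at $a'$ for
$U_j^-$, which lies outside $Y(u',j-1)$ by~($*$). In both cases $x'$ belongs to the
right-hand side of~\eqref{eq:span} in grade $a$, and subtracting a multiple of it
moves $x$ into $X_0(a)\cap Y(u',j-1)$. The claim follows by induction.

Intersect~\eqref{eq:span} with $Y(i,j)\supseteq Y(u,j)$, for $u\le i\le u'$. This
gives $X_0\cap Y(i,j)=(X_1\cap Y(i,j))+(X_0\cap Y(u,j))$, and the two summands meet
in $X_1\cap Y(u,j)$. Therefore
$\dim(X_0\cap Y(i,j))-\dim(X_1\cap Y(i,j))$ does not depend on $i$, and $X_1$ is
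equivalent to $X_0$.

\emph{Second pass.} Repeat the construction on $X_1$ with the axes exchanged. Let
$V_i^-$ and $V_i^+$, for $u<i\le u'$, be the birth upsets with respect to $X_1$ of
the steps along the bottom and the top side. We obtain an equivalent family
\[
    X_2=(X_1\cap Y(u,v'))+\langle\Gamma'\rangle,\qquad |\Gamma'|\le c .
\]
As in~\eqref{eq:row}, we have $\Delta1_{V_i^+}(a)\ne\Delta1_{V_i^-}(a)$ for at most
$c$ pairs $(a,i)$.

\emph{Counting generators.} We show that $X_1\cap Y(u,v')$ is generated by $3c$
vectors. Regard a morphism of modules $\phi:M\to M'$ as a complex in degrees $1$ and
$0$, and put $\tau(\phi)=\dim\Tor_1(\phi,\field)$. The long exact sequence shows
that $\tau$ is subadditive on short exact sequences of morphisms. If $\phi$ is onto,
then $\tau(\phi)$ is the minimal number of generators of $\ker\phi$. By the Koszul
complex, the contribution of a grade $a$ to $\tau(\phi)$ depends only on the unit
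square below $a$, and is at most
$\dim\Tor_0(M,\field)_a+\dim\Tor_1(M',\field)_a$.

Let $\pi$ be the quotient map by $Y(u,v')$. Consider the morphisms
\[
   \phi_i:\ X_1\cap Y(i,v)\longrightarrow\pi(X_1\cap Y(i,v')),\qquad u\le i\le u',
\]
induced by $\pi$. They form an increasing chain that starts with $0\to0$. The
quotient $\phi_i/\phi_{i-1}$ is a map $\field_{V_i^-}\to\field_{V_i^+}$ between
indicator modules of upsets. By~($*$), it is the inclusion whenever both upsets are
non-empty. For such a module, $\Tor_0$ has dimension one at the lower corners,
$\Tor_1$ has dimension one at the upper corners, and both vanish elsewhere. Suppose
$\Delta1_{V_i^-}(a)=\Delta1_{V_i^+}(a)$. Then either $a$ is a corner of neither
upset, or the map is an isomorphism on the unit square below $a$. In both cases $a$
contributes nothing. Any other grade contributes at most $2$. Hence
$\tau(\phi_{u'})\le2c$.

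Let $P$ be the free module on $\Gamma$. By the definition of $X_1$, the map
$(X_1\cap Y(u',v))\oplus P\to X_1$ is onto. Let $\Phi$ be its composition with
$\pi:X_1\to\pi(X_1)$. Then $\Phi$ is onto, and it contains $\phi_{u'}$ with quotient
$P\to0$. So $\ker\Phi$ is generated by $\tau(\Phi)\le2c+|\Gamma|\le3c$ elements.
Since $\ker\Phi$ maps onto $X_1\cap Y(u,v')$, the count follows.

\emph{Computation.} Lemma~\ref{lem:flag} provides the birth upsets and minimal
generating lists of the two intersections. We determine $|\Gamma|$ and $|\Gamma'|$
by merging sorted lists of corners, before computing any witness. If either exceeds
$N$, then $c>N$ and we stop. Otherwise, by Lemma~\ref{lem:syz}, all generating lists
have length $O(N)$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We enlarge the grid so that its side is a power of two, less than $2n$, and build the
quadtree of cells from the top down. A cell with $k_R=0$ is discarded, since
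$D(\cdot,b)=0$ for all $b\in R$. Let $C_R$ be the number of pairs $a\ll b$ with
$b\in R$ and $D(a,b)\ne0$. The algorithm does not need to know $C_R$ or $C$.

A multi-critical filtration can have many non-zero values $D(a,b)$ with $a\not\le b$
that cancel in~\eqref{eq:push}. We cannot charge work to them. For this reason, we
sparsify only the grades below a cell, and keep the remaining ones exact.

\paragraph{Invariant.}
A cell $R=(u,u']\times(v,v']$ of side $\ell$ stores $N_R$ generators of a family
$X_R$ in $Q_R$. For all $a\le(u',v')$, the following hold.
\begin{enumerate}
\item For $b\in R$, we have
$\Delta_b\dim(X_R(a)\cap Y_R(b))=\Delta_b\dim(X(a)\cap Y(b))$.
\item If $a_1\ge u$ or $a_2\ge v$, then $X_R(a)$ is the image of
$X(a)\cap Y(u',v')$ in $Q_R$.
\item $N_R\le\min\{2n,\ 4C_R+6\ell\}$.
\end{enumerate}
At the root we take $X_R=X$, with the generators from Lemma~\ref{lem:interior}.

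\subsection{Updates}
Let $R=(u,u']\times(v,v']$ be a child of a cell $R_0$ that satisfies the invariant.

\paragraph{Restriction.}
Compute generators of $X_{R_0}\cap Y_{R_0}(u',v')$, map them to $Q_R$, and drop
those whose grade is not at most $(u',v')$. Reduce the list to a minimal one, and
call the resulting family $\tilde X$. By Lemma~\ref{lem:syz}, the list has at most
$N_{R_0}$ entries. For $a\le(u',v')$ and $(u,v)\le b\le(u',v')$,
\[
  \dim(\tilde X(a)\cap Y_R(b))
   =\dim(X_{R_0}(a)\cap Y_{R_0}(b))-\dim(X_{R_0}(a)\cap Y_{R_0}(u,v)).
\]
So $\tilde X$ inherits Condition~1. It inherits Condition~2 as well, because the
lower left corner of $R$ is at least that of $R_0$.

Call a generator \emph{far} if its grade is at most $(u,v)$, and \emph{near}
otherwise.

\begin{lemma}\label{lem:near}
There are at most $2\ell$ near generators.
\end{lemma}
\begin{proof}
Let $u<i\le u'$. The number of minimal generators with first coordinate $i$ is the
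minimal number of generators of the 1-parameter module
$j\mapsto\tilde X(i,j)/\tilde X(i-1,j)$, for $j\le v'$. By Condition~2, this module
is a subquotient of $j\mapsto X(i,j)/X(i-1,j)$, which $\partial$ embeds in
$j\mapsto C_d(i,j)/C_d(i-1,j)$. The last module is cyclic by non-degeneracy, and
subquotients of cyclic $\field[t]$-modules are cyclic. Hence each of the $\ell$
columns contains at most one generator. The same holds for the rows.
\end{proof}

\paragraph{Sparsification.}
The far generators generate $X_0(a)=\tilde X(a\wedge(u,v))$. Only grades
$a\le(u,v)$ count toward $c(X_0)$, and they satisfy $a\ll b$ for all $b\in R$. So
$c(X_0)\le C_R$ by Condition~1. Apply Theorem~\ref{thm:sparse} to $X_0$.

If it stops early, there are fewer than $C_R$ far generators, and we take
$X_R=\tilde X$. Otherwise, form a new list from
\begin{itemize}
\item the generators of $X_2$ and the near generators;
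\item the greedy basis of the far generators, sorted by second coordinate, with
their first coordinates raised to $u$;
\item the greedy basis of the far generators, sorted by first coordinate, with
their second coordinates raised to $v$.
\end{itemize}
This list has at most $4C_R+2\ell+2k_R\le4C_R+6\ell$ entries, and generates a
subfamily of $\tilde X$. If $a_1\ge u$ or $a_2\ge v$, one of the two greedy bases
spans $X_0(a)$, so the subfamily equals $\tilde X(a)$ in grade $a$. For all other $a$,
it equals $X_2(a)$, while $\tilde X(a)=X_0(a)$. Conditions~1 and~2 therefore
persist. We keep the shorter of the old and the new list, which gives Condition~3.

\paragraph{Leaves.}
If $R=\{b\}$, let $U^-$ and $U^+$ be the birth upsets with respect to $X_R$ of the
left and the right side of $R$. By Condition~1 and~\eqref{eq:birth},
$D(a,b)=\Delta1_{U^+}(a)-\Delta1_{U^-}(a)$ for $a\le b$. We report the non-zero
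values with $a\ll b$. After the last leaf, we apply Lemma~\ref{lem:interior}.

\subsection{Analysis}

\begin{thm}\label{thm:upper}
Let $F$ be a non-degenerate 2-filtration with $m$ simplices and complexity $n$, and
let $\Dgm_d$ have $C$ non-zero values. Then $C=O(n^2m)$. Over any field, $\Dgm_d$ can be
computed deterministically in time
\[
   O\Big(\min\big\{\,n^2m,\ \ (n+C)\,\kappa^{\omega-1}\log n\,\big\}\Big),
   \qquad \kappa=\min\Big\{m,\ \sqrt{n^2m/(n+C)}\Big\}.
\]
\end{thm}
\begin{proof}
Correctness follows from the invariant. Processing the children of a cell $R$, or
reporting at a leaf, takes $O((N_R+\ell)k_R^{\omega-1})$ time. Each cell needs a
constant number of integer sorts. We perform them by radix sort for all cells of a
level at once, at an extra cost of $O(n)$ per level.

The cells of side $\ell$ lie on fewer than $4n/\ell$ diagonals of slope one. Along a
diagonal, the upper right corner of a cell is the lower left corner of the next, so
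the dimensions $k_R$ add up to at most $m$. Hence
\[
    \sum_R k_R\le 4nm/\ell,\qquad k_R\le\min\{m,2\ell\},\qquad\sum_RC_R=C' .
\]
In particular, there are $O(nm)$ leaves. Each reports $O(n)$ values, so $C'$ and $C$
are $O(n^2m)$. The two parts of Condition~3 bound the cost of the level by each of
\begin{equation}\label{eq:level}
    O\big(n^2m\,\ell^{\omega-3}\big)
    \qquad\text{and}\qquad
    O\big(C'\min\{m,\ell\}^{\omega-1}+nm^{\omega-1}\big).
\end{equation}
Since $\omega<3$, the first bound sums to $O(n^2m)$ over all levels.

Recall that $C'=O(n+C)$. If $\kappa=m$, the second bound is
$O((n+C)\kappa^{\omega-1})$ at every level. If $\kappa<m$, then
\[
  (n+C)\kappa^{\omega-1}=n^2m\,\kappa^{\omega-3}\ge nm^{\omega-1}.
\]
We then use the second bound in~\eqref{eq:level} for $\ell\le\kappa$, and the first
for $\ell>\kappa$. Again each of the $O(\log n)$ levels costs
$O((n+C)\kappa^{\omega-1})$. The work in Lemma~\ref{lem:interior} is within both
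bounds.
\end{proof}

\begin{rmk}
The same bounds hold for the signed barcode~\cite{BOO}, with $C$ the number of distinct
rectangles. The rank invariant is $\dim Z_d(a)-\dim(Z_d(a)\cap B_d(b))$. So for
$\bot\ne a\le b\ll\top$, the rectangle $[a,b]$ has multiplicity $-D(a,b+(1,1))$. The
rectangles that reach the boundary of the grid are given by the birth upsets
computed in Lemma~\ref{lem:interior}.
\end{rmk}

\section{Lower Bound}\label{sec:lower}

In this section $\field=\F_2$. A \emph{branching program} is an acyclic graph with a
start node and two terminal nodes, accepting and rejecting. Every non-terminal node
tests one Boolean variable and has one outgoing edge for each value. Its size is the
number of nodes. The program is \emph{satisfiable} if it accepts some assignment. A
CNF formula, with clauses of any width, gives a branching program of linear size.

\begin{thm}\label{thm:lower}
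Fix reals $1\le\nu\le\gamma\le2\nu+1$ and $\varepsilon>0$. Put $n=m^\nu$,
$C=m^\gamma$, and $\kappa=\min\{m,\sqrt{n^2m/C}\}$. Suppose that an algorithm,
possibly randomized, computes $\Dgm_1$ in $O((C\kappa)^{1-\varepsilon})$ time for
every non-degenerate 2-filtration of a 2-dimensional complex with at most $m$
simplices, complexity at most $n$, and at most $C$ non-zero values in all its diagrams
together. Then, for some $\delta>0$, satisfiability of branching programs with $N$
variables and size at most $2^{\delta N}$ can be decided in randomized time
$O(2^{(1-\delta)N})$. For $\nu=1$, it suffices that the algorithm handles 1-critical
filtrations.
\end{thm}

We build a filtration with about $C/\kappa$ separate \emph{sites}. Each site tests
about $\kappa^2$ assignments, but adds only about $\kappa$ values to the diagram.

\subsection{Filtrations from Matrices}
A \emph{system} is a matrix over $\F_2$ with an upset attached to each row and each
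column. At a pair of grades $(a,b)$, we delete the rows whose upsets contain $a$, and
keep only the columns whose upsets contain $b$. Let $\rho(a,b)$ be the rank of the
resulting submatrix. The \emph{size} of the system is its number of rows, columns, and
non-zero entries, and its \emph{complexity} is the number of lower corners.

A system on a finite grid is \emph{non-degenerate} if all upsets are non-empty, and in
each of the two planes the lower corners have distinct positive coordinates. For a
function $\psi(a,b)$, let $\|\psi\|$ be the number of pairs with $a\ne\bot$ and
$\Delta_a\Delta_b\psi(a,b)\ne0$. Grid lines that contain no corner do not affect
$\|\rho\|$.

\begin{lemma}\label{lem:realize}
A non-degenerate system of size $m_0$ and complexity $n_0$ can be converted, in
near-linear time, to a non-degenerate 2-filtration of a 2-dimensional complex with $O(m_0)$
simplices and complexity $O(m_0+n_0)$. The values $-\Delta_a\Delta_b\rho(a,b)$, for
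$a\ne\bot$, appear in $\Dgm_1$ at known positions, and the diagrams have
$O(m_0+n_0)$ other non-zero values. If no upset has more than two lower corners, the
filtration can be made 1-critical.
\end{lemma}
\begin{proof}
Take a wedge of hollow triangles, one circle for each row, and mark in each the edge
opposite the base point. For each column, attach a disk along the concatenation of the
circles of its non-zero entries; for a zero column, traverse one circle twice.
Triangulate the disk as a collar and a cone on new vertices, and mark one triangle of
the cone. Without its marked triangle, the disk deformation retracts into the wedge.

Place five stages one after another along the diagonal of the grid:
\begin{itemize}
\item[I.] the unmarked simplices of the wedge, one at a time;
\item[II.] a copy of the $a$-plane, where the marked edges appear on the upsets of
their rows;
\item[III.] the remaining unmarked simplices, one at a time;
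\item[IV.] a copy of the $b$-plane, where the marked triangles appear on the upsets
of their columns;
\item[V.] one isolated vertex.
\end{itemize}
By~\eqref{eq:push} and Lemma~\ref{lem:syz}, it is enough to count the non-zero values
of $\Delta_a\Delta_bf_d$, where $f_d=\dim(Z_d(a)\cap B_d(b))$. At such a value, $a$ and
$b$ are joins of lower corners, so each lies in one of the stages.

We have $f_2=0$. The spaces $Z_0$ and $B_0$ change only in the totally ordered stages,
so $f_0$ contributes $O(m_0)$ values. The space $Z_1$ changes only in II and III, and
$B_1$ only in III and IV. The inclusion of the wedge into the complex at the end of III
is an isomorphism on $H_1$. By injectivity, $f_1=0$ on II$\times$III. By surjectivity,
$f_1$ is a function of $a$ plus a function of $b$ on III$\times$IV. The pair
III$\times$III is a 1-parameter problem, with $O(m_0)$ values. On II$\times$IV, $f_1$
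is the dimension of the intersection of the column space at $b$ with the coordinate
space of the rows deleted at $a$. This is $\rho(\bot,b)-\rho(a,b)$.

For the last claim, duplicate each column with two corners, and give each copy one
corner. For each row with two corners, use two circles with one corner each, and add
in III a whole disk attached along their concatenation. Surjectivity is retained. On
II$\times$IV, $f_1$ changes by a function of $a$. On II$\times$III, each such row adds
one non-zero value.
\end{proof}

With Theorem~\ref{thm:upper}, the lemma gives, for every non-degenerate system,
\begin{equation}\label{eq:norm}
    \|\rho\|=O\big((m_0+n_0)^2m_0\big).
\end{equation}

\subsection{Gadgets}
For now, grades range over $\Z^2$, and we write $z=(a,b)\in\Z^4$. Let $g$ and $h$ be
powers of two. For $0\le\alpha<h$, the \emph{block} $\alpha$ of the plane is
\[
   (3g+1)\,(\alpha,\,h-1-\alpha)+\{0,\dots,3g\}^2 .
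\]
Points of different blocks are incomparable. If $a$ and $b$ both lie in blocks, then
$z$ has four \emph{local coordinates} $i_1,\dots,i_4\in\{0,\dots,3g\}$. It is a
\emph{site} if they add up to $3g$. A \emph{condition} is a predicate of one local
coordinate and the index of the block in the same plane.

A \emph{column gadget} is a system with a distinguished column. It is \emph{active} at
$z$ if the submatrix at $z$ has a kernel vector that is non-zero on this column. A
\emph{row gadget} has a distinguished row, and is active if a vector in the left kernel
is non-zero on it. Column gadgets are active on upsets of $\Z^4$, and row gadgets on
downsets.

The next construction uses polynomials with prescribed orders of vanishing, as in the
universally decodable matrices of Ganesan and Vontobel~\cite{GV}.

\begin{lemma}\label{lem:gadget}
Each condition has a column gadget and a row gadget of size $O(g\log2g)$, whose upsets
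have at most $h+1$ lower corners when restricted to any square, with two properties.
\begin{itemize}
\item[(a)] At a site, each gadget is active iff the site satisfies the condition.
\item[(b)] If the column gadget of one condition is active at $z$, and the row gadget
of any condition is active at $z'\ge z$, then $z=z'$, and this point is a site.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T\in\{3g,9g\}$ and $\F_4=\{\theta_1,\dots,\theta_4\}$. The unknowns are the
coefficients of a polynomial $P\in\F_4[t]$ of degree at most $12g-T$, and the
intermediate values of linear circuits that compute $P(t+\theta_j)$, for each $j$. These
circuits need $O(g\log2g)$ gates, by the recursion
\[
  (P_0+t^eP_1)(t+\theta)=P_0(t+\theta)+(t^e+\theta^e)P_1(t+\theta),
\]
valid when $e$ is a power of two. Each unknown gives two columns over $\F_2$, which are
always present. Each gate gives two rows, which are never deleted.

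For $1\le j\le4$ and $0\le i\le3g$, constraint $(j,i)$ says that the coefficient of
$t^{3g-i}$ in $P(t+\theta_j)$ is zero. It is \emph{released} on an upset in the plane of
coordinate $j$. For $j\le2$, we release it by deleting its rows. For $j\ge3$, its rows
are never deleted but contain slack variables, and we release it by adding their columns.

Call $(\alpha,i')$ \emph{allowed} for $j$ if it satisfies the condition, or if the
condition concerns another coordinate. The upset for $(j,i)$ is generated by the points,
in all blocks $\alpha$, whose $j$-th local coordinate is an allowed $i'\ge i$ and whose
other local coordinate is $0$. It has at most one lower corner per block.

The distinguished column is a new variable $w$, set equal to one $\F_2$-coordinate of the
coefficient of $t^{12g-T}$ in $P$. We add two \emph{guards}. The column $w$ is present only
if $b$ is at least some point of a block. A row $w=0$ is deleted only if $a$ is at least
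some point of a block.

Suppose $a$ and $b$ lie in blocks. Let $\lambda_j$ be the largest allowed value that is at
most $i_j$, or $-1$ if there is none. The unreleased constraints say that
$\prod_j(t-\theta_j)^{3g-\lambda_j}$ divides $P$. So the gadget is active iff
$\sum_j\lambda_j\ge T$. This forces $\sum_ji_j\ge T$, and when $\sum_ji_j=T$ it is
equivalent to the condition. The column gadget is the case $T=3g$.

Let $c$ be the point with both coordinates $(3g+1)h-1$. The reflection
$(a,b)\mapsto(c-b,c-a)$ reverses the order, permutes the blocks, and replaces each local
coordinate $i$ by $3g-i$. Build the gadget with $T=9g$ for the reflected condition,
transpose it, and pull it back by the reflection. This is the row gadget. Its upsets are
complements of downsets with at most $h$ maximal points, or are trivial. Property (a) holds
for both gadgets.

In (b), the guards show that $z$ is at least a point of some pair of blocks, and $z'$ is at
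most a point of some pair of blocks. Since $z\le z'$, the two pairs coincide and contain
both points. The local coordinates add up to at least $3g$ at $z$, and to at most $3g$ at
$z'$. So $z=z'$ is a site.
\end{proof}

\subsection{Assembly}
Let $H$ be an acyclic graph with nodes $1,\dots,W$ in topological order and at most $W$
edges. Every node carries a condition, and is \emph{live} at the sites that satisfy it. We
are given at most $W$ pairs of nodes $(\mathrm{in}_i,\mathrm{out}_i)$, numbered from $1$, that
are live at all sites. Let $w_i(z)\in\F_2$ be the parity of the number of paths from
$\mathrm{in}_i$ to $\mathrm{out}_i$ through nodes live at $z$.

\begin{prop}\label{prop:assembly}
One can construct, in near-linear time, two non-degenerate systems with the same upsets, of
size $O(Wg\log2g)$, with at most $h+1$ lower corners per upset. Their rank functions satisfy
$\|\rho\|,\|\rho'\|=O(Wg^3h^2\log^32g)$, and $\|\rho-\rho'\|>0$ iff $w_i(z)=1$ for some $i$
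and some site $z$.
\end{prop}
\begin{proof}
Each node $v$ gets the column gadget and the row gadget of its condition. Each pair $i$ gets
the two gadgets of the trivial condition, which we call \emph{probes}. Define a matrix $E$,
with rows and columns indexed by the gadgets. On the nodes, $E[v',v]=1$ iff $v'=v$ or
$v\to v'$ is an edge. The column of probe $i$ has a single $1$, in row $\mathrm{in}_i$. The
row of probe $i$ has a single $1$, in column $\mathrm{out}_i$. The matrix $E'$ is the same,
except that its probe rows are zero.

Let $A$ and $B$ be the direct sums of the column gadgets and of the row gadgets. The first
system is $\left(\begin{smallmatrix}A&0\\ \tilde E&B\end{smallmatrix}\right)$, where
$\tilde E$ places $E$ on the distinguished rows and columns. The second uses $E'$. At any
grade, the rank of this matrix is $\rk A+\rk B$ plus the rank of the bilinear form $\tilde E$
on the left kernel of $B$ and the kernel of $A$. Therefore
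\begin{equation}\label{eq:rank}
   \rho=\sum_{\text{gadgets }G}\rho_G+\rk E[\text{active rows},\text{active columns}].
\end{equation}

\emph{Grades.} Let $\Lambda=50W$ and $\one=(1,1,1,1)$. Give the column gadget of node $v$ the
offset $4v\one$, and its row gadget the offset $(40W-4v)\one$. Give both gadgets of probe $i$
the offset $20W\one+4i(1,-1,0,0)$. At $y\in\Z^4$, a column gadget with offset $o$ takes its
former state at $\lfloor(y-o)/\Lambda\rfloor$, and a row gadget takes its former state at
$\lceil(y-o)/\Lambda\rceil$.

Restrict each plane to a square that contains the scaled blocks with a margin of $2\Lambda$,
and add the top corner of the square to every upset. Then break ties arbitrarily by inserting
grid lines. At a point of the refined grid that lies over $y$, the state of every row and
column is between its states at $y-\one$ and at $y$. The guards work regardless of the other
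rows and columns. So a column gadget and a row gadget can both be active only near the
blocks, where the restriction has no effect.

\emph{Active gadgets.} Suppose that, at a point over $y$, a column gadget with offset $o$ and
a row gadget with offset $o'$ are active. Then $\Lambda z+o\le y\le\Lambda z'+o'+\one$, where
the original gadgets are active at $z$ and $z'$. All offsets lie in $[4,40W-4]^4$, so
$z\le z'$. By Lemma~\ref{lem:gadget}, $z=z'$ is a site. Moreover, $t=y-\Lambda z$ lies in
$[4,40W]^4$, so $y$ determines $z$. We say that the point is in the \emph{zone} of $z$. At this
point, only gadgets that are live at $z$ can be active, and
\begin{itemize}
\item a live column gadget is active if $t\ge o+\one$, and only if $t\ge o$;
\item a live row gadget is active if $t\le o'$, and only if $t\le o'+\one$.
\end{itemize}
From the choice of offsets, the active node columns form an initial segment of the live
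nodes, and so do the active node rows. If a probe column is active, then all live node columns
are active, and likewise for rows. If probe column $i$ and probe row $i'$ are both active,
then $i=i'$.

On the live nodes, $E$ is unit lower triangular, and its inverse counts paths modulo $2$.
Suppose first that no probe column, or no probe row, is active. Then the last term
of~\eqref{eq:rank} is the number of nodes whose two gadgets are both active. Otherwise exactly
one probe $i$ is involved, and the Schur complement adds $w_i(z)$ to that number.

Let $\psi_v$ be the indicator that both gadgets of node $v$ are active. Define $\psi^i$ in the
same way for probe $i$, and let $\psi^i_z$ be its restriction to the zone of $z$. We have shown
that
\[
   \rho'=\sum_G\rho_G+\sum_v\psi_v,\qquad
   \rho-\rho'=\sum_{i}\ \sum_{z:\ w_i(z)=1}\psi^i_z .
\]
Each $\psi^i_z$ is non-zero, since both gadgets are active when $t$ equals their offset, and it
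vanishes for $a=\bot$. This proves the last claim.

\emph{Counting.} By~\eqref{eq:rank} with a $1\times1$ matrix, each $\psi_v$ and each $\psi^i$
is a signed sum of three rank functions, of systems made of at most two gadgets.
By~\eqref{eq:norm}, each of $\|\rho_G\|$, $\|\psi_v\|$, and $\|\psi^i\|$ is
$O(g^3h^2\log^32g)$. No unit cube meets two zones, so keeping only some of the zones does not
increase $\|\psi^i\|$. There are $O(W)$ terms in all.
\end{proof}

\begin{rmk}
There are at least $g^3h^2$ sites, and each contributes to $\|\psi^i\|$. So one of three systems
of size $O(g\log2g)$ has $\|\rho\|=\Omega(g^3h^2)$. With Lemma~\ref{lem:realize}, this shows that
the bound $C=O(n^2m)$ is tight up to logarithmic factors, for every ratio $n/m$.
\end{rmk}

\subsection{Paths from Programs}
Let $\xi(z)$ be the string of $3\log_2g+2\log_2h$ bits that encodes the two block indices of a
site $z$, and $i_1,i_2,i_3$ modulo $g$. Every string occurs, and prescribing the value of one bit
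is a condition. Let $L\ge2$ be a power of two, and $[L]=\{0,\dots,L-1\}$.

The next lemma lets a graph with about $L^r$ nodes test $L^{2r}$ assignments. It rests on
Behrend's convexity argument~\cite{Behrend}, applied to paths as in the construction of Ruzsa and
Szemer\'edi~\cite{RS}.

\begin{lemma}\label{lem:paths}
Let $\Pi$ be a branching program of size $s$, whose $N$ variables are the bits of $x,y\in[L]^r$
and of $\xi$. One can construct an acyclic graph with $L^{r+3}(sN)^{O(r)}$ nodes and edges, labeled
by conditions, and pairs $(\mathrm{in}_x,\mathrm{out}_x)$ for $x\in[L]^r$, with the following
property. The paths from $\mathrm{in}_x$ to $\mathrm{out}_x$ that are live at $z$ are in bijection
with the $y$ for which $\Pi$ accepts $(x,y,\xi(z))$.
\end{lemma}
\begin{proof}
The graph is layered. A node records its layer, a position $p\in\{0,\dots,(s+1)L\}^r$, a counter
$q\in\{0,\dots,srL^2\}$, a node of $\Pi$, and one bit. Edges that would leave these ranges are
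omitted. The node $\mathrm{in}_x$ is in the first layer, with $p=x$, $q=0$, and the start node of
$\Pi$.

Round $t=1,\dots,s$ simulates one step of $\Pi$. For $j=1,\dots,r$ in turn, the path chooses
$y_j\in[L]$ such that $x_j:=p_j-(t-1)y_j$ lies in $[L]$. It reads the bits of $x_j$ and $y_j$, adds
$y_j$ to $p_j$, and adds $y_j^2$ to $q$. It then reads each bit of $\xi$, by passing through one of
two nodes whose conditions prescribe the two values. The stored bit records the value read for the
variable that $\Pi$ currently tests. At the end of the round, $\Pi$ advances, unless it is at a
terminal node, and the bit is reset.

A final round is entered only if $\Pi$ has accepted. For each $j$, it chooses $y_j\in[L]$, subtracts
$sy_j$ from $p_j$, and subtracts $sy_j^2$ from $q$. The node $\mathrm{out}_x$ is in the last layer,
with $p=x$ and $q=0$. Out-degrees are at most $L$, which gives the size bound.

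Consider a live path from $\mathrm{in}_x$ to $\mathrm{out}_x$. Let $y^1,\dots,y^s$ be its choices in
the first $s$ rounds, and $y$ its choice in the final round. Then $\sum_ty^t=sy$ and
$\sum_t|y^t|^2=s|y|^2$, whence $\sum_t|y^t-y|^2=0$. So round $t$ starts at position $x+(t-1)y$ and
reads exactly $(x,y,\xi(z))$, and $\Pi$ accepts this assignment. Conversely, each accepted $y$ gives
exactly one such path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\kappa=m^\chi$, so that $\chi=\min\{1,(2\nu+1-\gamma)/2\}$. Put $\eta=(\gamma+2\chi-3)/2$. If
$\chi<1$, then $\eta=\nu-1$. If $\chi=1$, then $\eta=(\gamma-1)/2\le\nu-1$. In both cases
$0\le\eta\le\nu-1$ and $\nu<\gamma+\chi$. Fix an integer $r$ so large that
\begin{equation}\label{eq:r}
    (1+4/r)\max\{1-\varepsilon,\ \nu/(\gamma+\chi)\}<1 .
\end{equation}

Take a program with $N$ variables and size at most $2^{\delta N}$, where $N$ is large. Define $\mu$ by
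$\mu^{\gamma+\chi}=2^N$. Let $g$, $h$, and $L\ge2$ be the least powers of two that are at least
$\mu^{1-\chi}$, $\mu^\eta$, and $\mu^{\chi/r}$, respectively. Then $g^3h^2L^{2r}\ge2^N$. After adding
$O(r)$ dummy variables, the variables can be identified with the bits of $(x,y,\xi)$.

By the theorem of Valiant and Vazirani~\cite{VV}, adding a random number, $O(N)$, of random affine
equations over $\F_2$ leaves a satisfiable program with exactly one solution, with probability
$\Omega(1/N)$. Checking the equations adds $O(N^2)$ nodes. Apply Lemma~\ref{lem:paths} to the resulting
program. If it is unsatisfiable, all $w_x(z)$ vanish. If it has exactly one solution, some $w_x(z)$
equals $1$.

Apply Proposition~\ref{prop:assembly} and Lemma~\ref{lem:realize} to this graph, with $W$ the larger of
its numbers of nodes and edges, padding with isolated nodes. We have
$W\le\mu^{\chi+3/r}2^{O(r\delta N)}$. For $\delta$ small enough in terms of $r$, each of the two
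filtrations has at most
\[
   \mu^{1+4/r}\text{ simplices},\qquad
   \mu^{1+\eta+4/r}\text{ lower corners},\qquad
   \mu^{\gamma+4/r}\text{ non-zero values}.
\]
The last count uses $\chi+3(1-\chi)+2\eta=\gamma$. So the assumed algorithm applies with
$m=\lceil\mu^{1+4/r}\rceil$. If $\nu=1$, then $h=1$, and both filtrations can be made 1-critical.

Comparing the two diagrams on II$\times$IV tells us whether $\|\rho-\rho'\|>0$, and thus whether some
$w_x(z)$ equals $1$. We repeat the experiment $O(N)$ times, amplifying the success probability of the
algorithm by majority vote. Up to a factor polynomial in $N$, the total time is
$m^\nu+m^{(\gamma+\chi)(1-\varepsilon)}$. Since $m^{\gamma+\chi}=O(2^{(1+4/r)N})$,
inequality~\eqref{eq:r} bounds the time by $O(2^{(1-\delta)N})$ for small $\delta$.
\end{proof}

\paragraph{Implications.}
Assume that branching programs admit no algorithm as in Theorem~\ref{thm:lower}. Taking $\nu=1$ and
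$\gamma=3-\varepsilon$ gives $C\kappa=n^{3-\varepsilon/2}$. So no algorithm for 1-critical filtrations
runs in $O(n^{3-\varepsilon}+C)$ time, and in particular none runs in $O(n^\omega+C)$ time. Taking
$\nu=\gamma=1$ shows that even a diagram of linear size needs $n^{2-o(1)}$ time. If $\omega=2$, then
Theorem~\ref{thm:upper} is optimal, up to a factor $n^{o(1)}$, throughout the range
$m\le n\le C\le n^2m$.

\section{Conclusion}

Each non-zero value of the diagram costs at most $\kappa^{\omega-1}$ operations, up to a logarithm and
for $C\ge n$, and conditionally at least $\kappa$. The parameter $\kappa$ falls from $m$ for sparse
diagrams to $1$ for the densest ones.

We have not closed the gap of $\kappa^{\omega-2}$ that remains if $\omega>2$. A larger exponent in the
lower bound would show that the hardness of branching programs implies $\omega>2$. It also remains open
whether, for a filtration with ties, the running time can be bounded in the same way by the size of its
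own diagram, rather than that of a refinement.

\appendix
\section{Computing Birth Curves}\label{sec:appendix}

We prove Lemma~\ref{lem:flag}. After a change of basis, the flag is the standard one.

\paragraph{Ties.}
Replace the first coordinate of each generator by its rank in the lexicographic order on (first
coordinate, second coordinate, position in the list). Replace the second coordinate symmetrically. Let
$\hat X$ be the new family, and let $\lambda$ send ranks back to coordinates. Then $X(a)$ is the value of
$\hat X$ at the largest grade whose image under $\lambda$ is at most $a$. Hence $\lambda$ takes a
generating list of $\hat X\cap S_t$ to one of $X\cap S_t$. The lower corners of a birth upset for $X$ are
the minimal images of those for $\hat X$, with the same witnesses.

Ranking preserves the partial order among the generators, except that equal grades become ordered by
position. In both families, the minimal number of generators is the number of entries outside the span of
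the entries below them in this order. So, to make the list in (b) minimal for $X\cap S_t$, we run the
procedure once more on its own output, with $t=k$. We may now assume that the coordinates on each axis are
$1,\dots,N$, each used once.

\paragraph{Strips.}
Cut the first axis into $\lceil N/k\rceil$ intervals $(u,u+k]$. Replace the generators with first
coordinate at most $u$ by their greedy basis, in order of second coordinate. This does not change $X(a)$
for $a_1\ge u$. Each such basis is computed from the previous one and $k$ new vectors, in $O(k^\omega)$
time. Each strip is thus an instance with at most $2k$ generators, which we place on a grid of side
$O(k)$. We keep only the corners and generators that lie in the strip.

\paragraph{Squares.}
Build a quadtree on this grid. For a square of side $\ell$ with extreme grades $a^-\le a^+$, let
$V=X(a^+)/X(a^-)$. This space is spanned by the images of at most $2\ell$ generators. Let $S_t^V$ be the
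image of $S_t\cap X(a^+)$, and put $X^V(a)=X(a)/X(a^-)$. For $a^-\le a\le a^+$, the modular law gives
\begin{equation}\label{eq:local}
     X^V(a)\cap S_t^V\ \cong\ (X(a)\cap S_t)/(X(a^-)\cap S_t).
\end{equation}
We store the generators in a basis of $V$ adapted to the subspaces $S_t^V$, and label each basis vector
with the index $t$ at which it enters.

To compute these data from those of the parent, work in the parent's basis, with the last non-zero entry
of a vector as its pivot. Find a reduced echelon basis of $X(a^-)$. Use it to clear its pivot rows in the
other generators of $X(a^+)$, and find an echelon basis of the results. This takes $O(\ell^\omega)$ time.
It also gives a linear section $\iota$ from $V$ to the parent's space, which maps each $S_t^V$ into the
parent's subspace of index $t$, and each $X^V(a)$ into the parent's subspace of grade $a$. Since
$\omega>2$, the whole quadtree takes $O(k^\omega)$ time.

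\paragraph{Leaves.}
For the unit square with $a^+=a$, we have $\dim V\le2$. By~\eqref{eq:birth} and~\eqref{eq:local}, the
indicator of a birth upset on this square is its value at $a^-$ plus the indicator of the corresponding
upset for $X^V$. So $a$ is a lower corner of the one iff it is a lower corner of the other, and the
sections $\iota$ take witnesses to witnesses. Likewise, \eqref{eq:local} identifies the quotient of
$(X\cap S_t)(a)$ by the sum of its two predecessors with the same quotient in $V$. Lifts of bases of these
quotients form a minimal generating list of $X\cap S_t$, which has at most $N$ entries by
Lemma~\ref{lem:syz}. Each leaf takes constant time and yields at most two corners, and there are
$O((N+k)k)$ leaves.

\paragraph{Lifting.}
We lift the requested vectors through the maps $\iota$, one level at a time. A square of side $\ell$ that
holds $c$ vectors costs $O((c+\ell)\ell^{\omega-1})$. The sum over the levels is geometric. Lifting $N'$
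vectors in all the strips therefore takes $O((N'+N+k)k^{\omega-1})$ time. \qed

\end{document}
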